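\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Casimir elements and the Calabi-Yau property\\ for brane tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davison proved that the algebra $A$ of a consistent brane tiling on a closed oriented surface is 3-Calabi-Yau if and only if the surface is not a sphere. We give a short proof of this theorem, under the same cancellation hypothesis. Let $\omega\in A$ be the central element given by the simple loops. A dimension shift shows that the only obstruction to the Calabi-Yau property is a nonzero element of $A\otimes_{\Cp[\omega]}A$ commuting with $A$. The support of such an element is finite and stable under the fundamental group, so there is none in positive genus. On the sphere we write one down.
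\end{abstract}

\section{Introduction}
The subject of this paper is the main theorem of Davison's \cite{Dav} (Corollary 4.4 and Theorem 8.1 there): if a brane tiling on a surface of genus $g$ is consistent, in the sense that its paths obey a cancellation law, then its algebra $A$ is 3-Calabi-Yau exactly when $g\geq 1$. We give a new proof of both directions, and recover the resolutions of the vertex simple modules \cite[Theorem 4.1]{Dav} as a corollary. The applications in \cite{Dav} to dimer configurations and Donaldson-Thomas theory are not revisited.

On the torus, the Calabi-Yau property was obtained under other consistency hypotheses by Mozgovoy and Reineke \cite{MR} and by Broomhead \cite{Bro}. Berggren and Serhiyenko \cite{BS} later treated arbitrary surfaces, possibly with boundary, by reduction to Pressland's theorem for the disc \cite{Pre}; they assume in addition that every edge lies in a perfect matching. These proofs reduce the problem to complexes of one-sided modules, whose exactness is then checked by the combinatorics of paths. In \cite{Dav} the check rests on a theory of minimal paths, a case analysis of the edges around a tile, and a winding argument in the universal cover. A comparison of Euler characteristics then leads back to bimodules.

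We need none of these steps. The standard bimodule complex of $A$ is self-dual, so its two unknown homology groups are the Hochschild cohomology groups $H^0(A,A\otimes A)$ and $H^1(A,A\otimes A)$. Our observation is that consistency provides an exact sequence
\[
0\longrightarrow A\otimes A\xrightarrow{\ \omega\otimes 1-1\otimes\omega\ }A\otimes A\longrightarrow A\otimes_{\Cp[\omega]}A\longrightarrow 0
\]
whose first map is zero on Hochschild cohomology, because $\omega$ is central. So the first group vanishes, and the second is the space of elements of $A\otimes_{\Cp[\omega]}A$ that commute with $A$. To see that this space is zero for $g\geq 1$, we only need to know that the fundamental group is infinite.

\subsection{Acknowledgements}
Several ingredients are borrowed. The properties of $\omega$, including the fact that a contractible loop becomes a power of $\omega$ after localisation, come from \cite[Section 4]{MR} and \cite[Section 2]{Dav}, as does the comparison of F-term equivalence with homotopy. Consistency is read as the absence of $\omega$-torsion in \cite{Boc2} and \cite{Won}. Proposition \ref{criterion} is a formal statement about superpotential algebras, essentially due to Ginzburg \cite[Section 5]{Gin} (see also \cite[Theorem 4.3]{Boc1}); we include a proof. The dimension shift is a bimodule form of Rees's lemma \cite{Rees}. Proposition \ref{nocasimir} adapts the familiar proof that the group algebra of an infinite group has no nonzero translation-invariant element. What is new, as far as we know, is the reduction of Davison's theorem to that elementary argument.

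\section{Basic notions}
We use the setting of \cite{Dav}. Let $M_g$ be the closed connected oriented surface of genus $g$. A \textit{brane tiling} $F$ divides $M_g$ into finitely many convex polygons, with vertices coloured black and white so that the two ends of each edge differ in colour. Of convexity we use only that the tiles are discs and that no vertex has valency one.

The dual cell decomposition of $M_g$ has one face for each coloured vertex. Its 1-skeleton becomes a quiver $Q$ when we direct the edges clockwise around black faces, and hence anticlockwise around white ones. A path $u$ in $Q$ runs from $t(u)$ to $h(u)$, the product $uv$ means $u$ followed by $v$, and $e_i$ is the trivial path at the vertex $i$. A \textit{simple loop} is a path going once around a face. Each arrow $a$ begins one black simple loop $ap_a^+$ and one white simple loop $ap_a^-$. The paths $p_a^\pm$ have positive length, and are called the \textit{broken loops} of $a$.

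The superpotential $W$ is the sum of the boundary cycles of the black faces minus the sum of those of the white faces. Its cyclic derivatives are $\partial_aW=p_a^+-p_a^-$, and the algebra of the tiling is
\[
A=\Cp Q/(p_a^+-p_a^-\mid a\text{ an arrow of }Q).
\]
Two paths are \textit{F-term equivalent} if one can be turned into the other by repeatedly exchanging a subpath $p_a^\pm$ for $p_a^\mp$. The equivalence classes form a basis of $A$. We use the same letter for a path and its class, and write $p_a$ for the class of $p_a^\pm$.

Neighbouring corners of faces at a vertex $i$ share an arrow $a$, so their simple loops are either both $ap_a$ or both $p_aa$ in $A$. Hence all simple loops at $i$ have the same class $\omega_i$. The element $\omega=\sum_i\omega_i$ is central, since $\omega a=ap_aa=a\omega$. For a path $u=a_1\cdots a_n$ we put $\bar u=p_{a_n}\cdots p_{a_1}$, so that
\begin{equation}\label{reverse}
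u\bar u=\omega^ne_{t(u)},\qquad \bar uu=\omega^ne_{h(u)}.
\end{equation}

\begin{defn}[\cite{Dav}]
The tiling $F$ is \textit{consistent} if, for all paths $u,v$ and all $n\geq 0$, the equality $u\omega^n=v\omega^n$ in $A$ implies $u=v$ in $A$.
\end{defn}

Unmarked tensor products are over $\Cp$. We regard $A\otimes A$ and
\[
N:=A\otimes_{\Cp[\omega]}A
\]
as $A$-bimodules by the outer action $x(u\otimes v)y=xu\otimes vy$. As $\omega$ is central, the formula $\Delta(m)=\omega m-m\omega$ defines a bimodule endomorphism of $A\otimes A$. It sends $u\otimes v$ to $u\omega\otimes v-u\otimes\omega v$, so its cokernel is $N$. Consistency enters the proof of the main theorem only through the next lemma.

\begin{lem}\label{injective}
If $F$ is consistent, then $\omega$ acts injectively on $N$, and $\Delta$ is injective.
\end{lem}
\begin{proof}
Multiplication by $\omega$ is an injection from the basis of $A$ to itself. It has no periodic point. Indeed, suppose $u\omega^m=u$ with $m\geq 1$. Multiplying on the left by $\bar u$ and cancelling gives $\omega^me_{h(u)}=e_{h(u)}$. This is impossible, since a trivial path contains no broken loop and so is equivalent only to itself.

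The basis therefore splits into chains indexed by $\mathbb{N}$ or $\mathbb{Z}$, along which $\omega$ acts as the shift. In other words, $\Cp[\omega]$ is a polynomial ring and $A$ is a direct sum of modules isomorphic to $\Cp[\omega]$ or $\Cp[\omega^{\pm1}]$. The same then holds for $N$, which gives the first claim. Likewise $A\otimes A$ is a direct sum of $\Cp[x,y]$-submodules of the domain $\Cp[x^{\pm1},y^{\pm1}]$, on each of which $\Delta$ acts as $x-y$.
\end{proof}

\section{Casimir elements and homotopy equivalence}
\begin{defn}
An element $c\in N$ is a \textit{Casimir element} if $xc=cx$ for all $x\in A$.
\end{defn}

All homotopies take place in $M_g$ and fix endpoints. Both broken loops of an arrow $a$ are homotopic to $a$ traversed backwards. This has two consequences. First, every homotopy class $\gamma$ of curves between vertices of $Q$ contains a path of $Q$: deform a curve into the graph $Q$, and replace each backward arrow by a broken loop. Second, F-term equivalent paths are homotopic, so $A=\bigoplus_\gamma A_\gamma$, where $A_\gamma$ is spanned by the paths in the class $\gamma$. Simple loops are contractible, so each $A_\gamma$ is a $\Cp[\omega]$-submodule, and
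\[
N=\bigoplus_\gamma N_\gamma,\qquad N_\gamma:=A_\gamma\otimes_{\Cp[\omega]}A.
\]

\begin{prop}\label{nocasimir}
If $F$ is consistent and $g\geq 1$, then the only Casimir element is zero.
\end{prop}
\begin{proof}
Let $c=\sum_\delta c_\delta$ be a Casimir element, with $c_\delta\in N_\delta$, and suppose that $c_\gamma\neq0$. Let $i$ be the starting point of $\gamma$, and let $u$ be any path from $i$ to $i$, of length $n$ say.

Right multiplication by $u$ preserves every $N_\delta$. Left multiplication by $u$ sends $N_\delta$ into $N_{u\delta}$ if $\delta$ starts at $i$, and kills it otherwise. Since $u\delta=u\gamma$ only for $\delta=\gamma$, the component in $N_{u\gamma}$ of the equation $uc=cu$ reads
\[
u\,c_\gamma=c_{u\gamma}\,u .
\]
The left side is nonzero, because $\bar uu\,c_\gamma=\omega^nc_\gamma\neq0$ by Lemma \ref{injective}. Hence $c_{u\gamma}\neq 0$. But $u$ can represent any element of the infinite group $\pi_1(M_g,i)$, whereas $c$ has only finitely many nonzero components.
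\end{proof}

\section{3-Calabi-Yau property}
Put $A^e=A\otimes A^{op}$. For a bimodule $M$, let $H^n(A,M)=\mathrm{Ext}^n_{A^e}(A,M)$ be its Hochschild cohomology. Thus $H^0(A,M)$ consists of the elements of $M$ commuting with $A$, and $H^1(A,M)$ is the space of derivations $A\to M$ modulo inner ones. The following is the key step.

\begin{prop}\label{shift}
If $F$ is consistent, then $H^0(A,A\otimes A)=0$, and $H^1(A,A\otimes A)$ is isomorphic to the space $H^0(A,N)$ of Casimir elements.
\end{prop}
\begin{proof}
An element of $A\otimes A$ commuting with $A$ is killed by $\Delta$, and so is zero by Lemma \ref{injective}. The short exact sequence $0\to A\otimes A\xrightarrow{\Delta}A\otimes A\to N\to 0$ therefore gives an exact sequence
\[
0\longrightarrow H^0(A,N)\longrightarrow H^1(A,A\otimes A)\xrightarrow{\ \Delta_*\ }H^1(A,A\otimes A).
\]
Let $\theta:A\to A\otimes A$ be a derivation. Applying it to $\omega x=x\omega$ gives
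\[
\Delta(\theta(x))=\omega\theta(x)-\theta(x)\omega=x\theta(\omega)-\theta(\omega)x .
\]
So $\Delta\circ\theta$ is inner, and $\Delta_*=0$.
\end{proof}

It remains to recall why these two groups govern the Calabi-Yau property. For a bimodule $M$ let $M^\vee=\mathrm{Hom}_{A^e}(M,A\otimes A)$. This is a bimodule through the inner action $x*(u\otimes v)*y=uy\otimes xv$. Write $M\mapsto M^!$ for the derived functor.

\begin{defn}[\cite{Gin}]
The algebra $A$ is \textit{3-Calabi-Yau} if it has a finite resolution by finitely generated projective bimodules, and there is an isomorphism $f:A\to A^![3]$ in the derived category of bimodules with $f=f^![3]$.
\end{defn}

For an algebra with such a resolution, every isomorphism $A\to A^![3]$ satisfies the symmetry condition \cite[Appendix C]{VdB}, so we need not check it. The definition in \cite{Dav} omits the finiteness condition. Our results hold for either version, since we prove finiteness when $g\geq1$ and do not use it when $g=0$.

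Let $i$ range over the vertices and $a$ over the arrows of $Q$, and consider the finitely generated projective bimodules
\[
P_0=P_3=\bigoplus_iAe_i\otimes e_iA,\quad
P_1=\bigoplus_aAe_{t(a)}\otimes e_{h(a)}A,\quad
P_2=\bigoplus_aAe_{h(a)}\otimes e_{t(a)}A .
\]
Denote the standard generators of $P_0,P_1,P_2,P_3$ by $\gen{i},\gen{a},\gen{a}^*,\gen{i}^*$ respectively. Let $D:\Cp Q\to P_1$ be the derivation with $D(e_i)=0$ and $D(a)=\gen{a}$. Define
\begin{equation}\label{complex}
0\longrightarrow P_3\xrightarrow{\ d_3\ }P_2\xrightarrow{\ d_2\ }P_1\xrightarrow{\ d_1\ }P_0\xrightarrow{\ \mu\ }A\longrightarrow0
\end{equation}
by taking $\mu$ to be multiplication, and
\begin{align*}
d_1\gen{a}&=a\gen{h(a)}-\gen{t(a)}a,\\
d_2\gen{a}^*&=D(\partial_aW),\\
d_3\gen{i}^*&=\sum_{h(a)=i}\gen{a}^*a-\sum_{t(a)=i}a\gen{a}^* .
\end{align*}

\begin{prop}[cf.\ \cite{Gin}]\label{criterion}
For any brane tiling, the following are equivalent:
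\begin{enumerate}
\item $A$ is 3-Calabi-Yau;
\item $H^0(A,A\otimes A)=H^1(A,A\otimes A)=0$;
\item the sequence \eqref{complex} is exact.
\end{enumerate}
\end{prop}
\begin{proof}
We first check that $P_2\to P_1\to P_0\to A\to0$ is always exact. Recall that $\ker\mu$ is the target of the universal derivation of $A$ vanishing on the $e_i$, and that this derivation sends $a$ to $d_1\gen{a}$ \cite[Section 2]{CQ}. Now for an $A$-bimodule $M$, the rule $\phi\mapsto\phi D$ identifies bimodule maps $P_1\to M$ with derivations $\Cp Q\to M$ vanishing on the $e_i$. Such a derivation descends to $A$ exactly when it kills every $\partial_aW$, that is, when $\phi d_2=0$. So $\operatorname{coker}d_2$ has the same universal property as $\ker\mu$, and $d_1$ induces an isomorphism between them.

Next we check self-duality. Exchanging tensor factors identifies the dual $e_iA\otimes Ae_j$ of $Ae_i\otimes e_jA$ with $Ae_j\otimes e_iA$. Thus $P_n^\vee=P_{3-n}$, with each generator $\xi$ dual to $\xi^*$ (where $\xi^{**}=\xi$). For a map $d$ between these bimodules, a term $u\,\eta\,v$ of $d(\xi)$ contributes the term $v\,\xi^*u$ to $d^\vee(\eta^*)$. This gives $d_1^\vee=d_3$ and $d_3^\vee=d_1$ at once. Moreover $d_2\gen{a}^*$ has one term $\pm u\gen{b}v$ for each way of reading a term of $W$ cyclically as $\pm aubv$, with $b$ an arrow. Reading the same cycle as $\pm bvau$ gives the term $\pm v\gen{a}u$ of $d_2\gen{b}^*$. Hence $d_2^\vee=d_2$. In particular $d_2d_3=(d_1d_2)^\vee=0$, so $P_\bullet$ is a complex, and $P_\bullet\cong P_\bullet^\vee[3]$.

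Since $P_2\to P_1\to P_0$ begins a projective resolution of $A$, we obtain
\begin{align*}
H^0(A,A\otimes A)&=\ker d_1^\vee=\ker d_3,\\
H^1(A,A\otimes A)&=\ker d_2^\vee/\operatorname{im}d_1^\vee=\ker d_2/\operatorname{im}d_3 .
\end{align*}
So (2) is equivalent to (3). If (3) holds, then $P_\bullet$ is a resolution of the required kind and $A\simeq P_\bullet\cong P_\bullet^\vee[3]\simeq A^![3]$, which gives (1). If (1) holds, then $H^n(A,A\otimes A)=H^n(A^!)$ vanishes for $n\neq3$, which gives (2).
\end{proof}

\begin{thm}\label{CY}
Let $F$ be a consistent brane tiling on $M_g$ with $g\geq1$. Then \eqref{complex} is exact and $A$ is 3-Calabi-Yau.
\end{thm}
\begin{proof}
Propositions \ref{nocasimir} and \ref{shift} give condition (2) of Proposition \ref{criterion}.
\end{proof}

Theorem 4.1 of \cite{Dav}, proved there by the winding argument, is now a formal consequence. Let $S_i$ be the one-dimensional right module at the vertex $i$ on which all arrows act as zero.

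\begin{cor}
Under the same hypotheses, $S_i$ has the projective resolution
\[
0\longrightarrow\omega_iA\xrightarrow{\ \tau\ }\bigoplus_{h(a)=i}p_aA\xrightarrow{\ \sigma\ }\bigoplus_{t(b)=i}bA\xrightarrow{\ \rho\ }e_iA .
\]
The components of $\tau$ and $\rho$ are the inclusions. On $p_aA$, the map $\sigma$ is the inclusion into the summand $b^+A$ minus the inclusion into the summand $b^-A$, where $b^\pm$ is the first arrow of $p_a^\pm$. In particular, all three maps respect the grading by F-term equivalence classes.
\end{cor}
\begin{proof}
As a sequence of left modules, \eqref{complex} is bounded, exact and made of projectives. It therefore splits, and stays exact under $S_i\otimes_A-$. The generators that survive are $\gen{i}^*$, the $\gen{a}^*$ with $h(a)=i$, the $\gen{b}$ with $t(b)=i$, and $\gen{i}$. In the differentials, every term with a nontrivial path on the left disappears. By \eqref{reverse} and consistency, left multiplication by a path $u$ is an isomorphism $e_{h(u)}A\to uA$. Applying this with $u=\omega_i$, $p_a$ and $b$ turns $d_3,d_2,d_1$ into $\tau,\sigma,-\rho$.
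\end{proof}

\section{Final remarks}
Propositions \ref{shift} and \ref{criterion} hold in every genus, so they also account for the failure on the sphere. This completes Davison's theorem.

\begin{thm}
The algebra $A$ of a consistent brane tiling on $M_g$ is 3-Calabi-Yau precisely when $g\geq1$.
\end{thm}
\begin{proof}
Theorem \ref{CY} covers $g\geq1$. For $g=0$ it suffices, by Propositions \ref{shift} and \ref{criterion}, to find a nonzero Casimir element.

By \eqref{reverse}, a path $u$ of length $n$ has the inverse $u^{-1}=\omega^{-n}\bar u$ in $A[\omega^{-1}]$, in the sense that $uu^{-1}=e_{t(u)}$ and $u^{-1}u=e_{h(u)}$. Fix a vertex $i$. Since the sphere is simply connected, the fundamental group of the graph $Q$ at $i$ is generated by conjugates of simple loops. Each of these equals $\omega e_i$ in $A[\omega^{-1}]$. So every closed walk at $i$, made of arrows and their inverses, equals $\omega^me_i$ for some $m\in\mathbb{Z}$.

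For each vertex $j$ choose a path $u_j$ from $i$ to $j$, and put
\[
c=\sum_ju_j^{-1}\otimes u_j\ \in\ A[\omega^{-1}]\otimes_{\Cp[\omega^{\pm1}]}A[\omega^{-1}]=N[\omega^{-1}].
\]
This element is nonzero, as multiplication sends it to $1$, and it commutes with every $e_j$. If $a$ is an arrow from $j$ to $k$, then $u_jau_k^{-1}=\omega^me_i$ for some $m$, and so
\[
ac=au_k^{-1}\otimes u_k=u_j^{-1}\omega^m\otimes u_k=u_j^{-1}\otimes\omega^mu_k=u_j^{-1}\otimes u_ja=ca .
\]
By Lemma \ref{injective}, $N$ embeds in $N[\omega^{-1}]$. For large $r$, the element $\omega^rc$ is therefore a nonzero Casimir element of $N$.
\end{proof}

\begin{rem}
The reduction to Casimir elements is not special to tilings. Let $A$ be the algebra of any finite quiver with superpotential, and let $\omega$ be a central element making $A$ a torsion-free module over a polynomial ring $\Cp[\omega]$. Then $A$ is a directed union of free $\Cp[\omega]$-modules, so $\Delta$ is again injective. The proofs of Propositions \ref{shift} and \ref{criterion} apply unchanged, with the coefficients of $W$ in place of the signs. Hence $A$ is 3-Calabi-Yau if and only if no nonzero element of $A\otimes_{\Cp[\omega]}A$ commutes with $A$.
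\end{rem}

\end{document}
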